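\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\E}{\mathbb E\,}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{From Wald's identity\\
to uniform large and moderate deviations\\
for renewal-reward processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wald's identity and the Cauchy--Schwarz inequality give explicit upper
and lower bounds, valid at all times, for the exponential moments of a
renewal-reward process. Tsirelson's theorems on moderate deviations and
uniform large deviations follow under their original assumptions. No
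renewal theorem is used, and lattice distributions need no separate
treatment.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(\tau,X),(\tau_1,X_1),(\tau_2,X_2),\dots$ be independent
identically distributed random pairs with $\tau>0$ a.s.; the two members
of a pair may depend on each other. Write $T_n=\tau_1+\dots+\tau_n$ and
$S_n=X_1+\dots+X_n$, with $T_0=S_0=0$. The renewal-reward process is
\[
S(t)=S_n\quad\text{for }T_n\le t<T_{n+1}.
\]

Its large deviations on the scale $t$ have been studied without
Cram\'er's condition in \cite{LMZ,Z}. Tsirelson \cite{T} treated the
scales between $\sqrt t$ and $t$, assuming
\begin{gather}
\E\tau=1,\quad \E X=0,\quad \E X^2=1, \label{norm}\\
\E\exp(\eps X^2-\tau)<\infty\quad\text{for some }\eps>0. \label{gauss}
\end{gather}
This allows, for instance, $X=\pm\sqrt\tau$ with an independent fair
sign and $\tau$ having no moment beyond the first. I give a short proof
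of his main result, Theorem \ref{Th1}, and of the two theorems behind it.

\begin{Theorem}\label{Th1}
Under \eqref{norm} and \eqref{gauss},
\[
\frac1{x^2}\ln\Pb\bigl(S(t)>x\sqrt t\,\bigr)\to-\frac12
\]
when $x$ and $t$ vary in any way such that $x\to\infty$ and
$x/\sqrt t\to0$.
\end{Theorem}

The next theorem uses, in place of \eqref{gauss}, the condition
\begin{equation}\label{weak}
\psi(\la,\eta):=\E\exp(\la X-\eta\tau)<\infty
\quad\text{for all }\la\in\R,\ \eta>0.
\end{equation}

\begin{Theorem}\label{Th2}
Assume \eqref{weak}, $\E\tau<\infty$ and $\E X=0$. For each $\la\in\R$
the equation $\psi(\la,\eta)=1$ has exactly one root
$\eta=\eta_\la\in[0,\infty)$, and for all $0<c<C<\infty$,
\begin{equation}\label{unif}
\sup_{c\le|\la|\le C}\ \sup_{t\ge0}\
\bigl|\ln\E\e^{\la S(t)}-\eta_\la t\bigr|<\infty.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{Th3}
Assume \eqref{norm} and \eqref{gauss}. Then \eqref{weak} holds,
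$\eta_\la/\la^2\to\frac12$ as $\la\to0$, and \eqref{unif} remains true
for $c=0$.
\end{Theorem}

Division of \eqref{unif} by $t$ gives the form stated in \cite{T}:
$\frac1t\ln\E\e^{\la S(t)}=\eta_\la+O(1/t)$, uniformly in $\la$.

The proof in \cite{T}, the only one I know in this generality, shows that
$\e^{-\eta_\la t}\,\E\e^{\la S(t)}$ converges uniformly in $\la$, with
lattice and nonlattice $\tau$ treated separately. It rests on a uniform
key renewal theorem, derived there from the uniform Blackwell theorem of
\cite{WW,BF}. Earlier, Chi \cite{C} had obtained such convergence under
smoothness assumptions. However, the three theorems ask only that this
quantity stay away from $0$ and $\infty$, and Proposition \ref{main}
bounds it directly. The convergence and the uniform key renewal theorem
are neither used nor reproved here.

Several ingredients are borrowed. The tilted renewal measure is a
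standard tool for this problem \cite{GW,C,T}. Lemma \ref{wald} consists
of Wald's likelihood ratio identity \cite{W} and a textbook bound on
renewal measures \cite{F}. The construction of $\eta_\la$ and its
comparison with parabolas $a\la^2$ follow \cite{T}, and the last step is
G\"artner's argument \cite{G}. What I add is the two-sided bound, in
particular its lower half, and a quicker way to an integrable majorant
(Lemma \ref{major}). All steps are proved below.

\numberwithin{equation}{section}

\section{A uniform renewal inequality}

Throughout this section $\E\tau=1$, and $\la\in\R$, $\eta\ge0$ are fixed
numbers such that $W=\e^{\la X-\eta\tau}$ has expectation $1$. Writing
$\E(Y;A)$ for the integral of $Y$ over an event $A$, we put
\begin{equation}\label{pq}
p=\E(W;\,\tau\ge1),\qquad
q=\E\bigl((1+\tau)\,\e^{2\la X-\eta\tau}\bigr).
\end{equation}
Here $p>0$, because $\E\tau=1$ forces $\Pb(\tau\ge1)>0$.

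\begin{proposition}\label{main}
If $q<\infty$, then for all $t\ge0$,
\[
\frac pq\le\e^{-\eta t}\,\E\e^{\la S(t)}\le\frac2p.
\]
\end{proposition}

Let $M_n=\e^{\la S_n-\eta T_n}$. Define a measure $U$ on $\R$ and random
variables $R_t$ (functions of $\tau$) by
\[
U(B)=\sum_{n=0}^\infty\E(M_n;\,T_n\in B),\qquad
R_t=U\bigl((t-\tau,t]\bigr).
\]
The event $A_n=\{T_n\le t<T_{n+1}\}$ says that
$T_n\in(t-\tau_{n+1},t]$, and the pair $(\tau_{n+1},X_{n+1})$ is
independent of $(M_n,T_n)$. Conditioning on this pair we get, for every
Borel function $f\ge0$,
\begin{equation}\label{last}
\sum_{n=0}^\infty\E\bigl(M_n\,f(\tau_{n+1},X_{n+1});\,A_n\bigr)
=\E\bigl(f(\tau,X)\,R_t\bigr).
\end{equation}

\begin{lemma}\label{wald}
For all $t\ge0$ we have $\E(WR_t)=1$ and $R_t\le(1+\tau)/p$.
\end{lemma}

\begin{proof}
Put $b_n=\E(M_n;\,T_n\le t)$. Then $b_0=1$ and
$b_n\le\e^t\bigl(\E(W\e^{-\tau})\bigr)^n\to0$. Since $\E W=1$, also
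$b_n=\E(M_{n+1};\,T_n\le t)$. Therefore \eqref{last} gives
\[
\E(WR_t)=\sum_{n=0}^\infty\E(M_{n+1};\,A_n)
=\sum_{n=0}^\infty(b_n-b_{n+1})=1.
\]
Keeping only the part of this expectation where $\tau\ge1$, we get
$p\,U((t-1,t])\le1$. This holds for every $t\ge0$, and trivially for
$t<0$. Finally, $(t-\tau,t]$ is covered by at most $1+\tau$ intervals of
the form $(s-1,s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
On $A_n$ we have $\e^{\la S(t)-\eta t}=M_n\e^{-\eta(t-T_n)}$, which lies
between $M_n\e^{-\eta\tau_{n+1}}$ and $M_n$. The events $A_n$ partition
the probability space, so by \eqref{last},
\[
\E(\e^{-\eta\tau}R_t)\le\e^{-\eta t}\,\E\e^{\la S(t)}\le\E R_t.
\]
By Lemma \ref{wald}, $\E R_t\le2/p$. By the same lemma and the
Cauchy--Schwarz inequality,
\[
1=\bigl(\E(WR_t)\bigr)^2
\le\E(\e^{-\eta\tau}R_t)\cdot\E(\e^{2\la X-\eta\tau}R_t)
\le\E(\e^{-\eta\tau}R_t)\cdot\frac qp. \qedhere
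\]
\end{proof}

\section{Uniform large deviations}

Here we work under the assumptions of Theorem \ref{Th2}. If $X=0$ a.s.,
then $\eta_\la=0$ and $S(t)=0$; we exclude this case. We may also take
$\E\tau=1$, since a change of the time unit only rescales $t$ and
$\eta_\la$, and preserves their product.

\begin{lemma}\label{root}
The root $\eta_\la$ exists and is unique. It is continuous in $\la$, and
positive for $\la\ne0$.
\end{lemma}

\begin{proof}
On $(0,\infty)$ the function $\psi(\la,\cdot)$ is finite, continuous and
strictly decreasing. It tends to $0$ at infinity, and to
$\psi(\la,0)=\E\e^{\la X}$ at $0$. The latter value is $1$ for $\la=0$
and, by Jensen's inequality, belongs to $(1,\infty]$ for $\la\ne0$. This
gives existence, uniqueness and positivity. Since $\psi$ is convex, so is
the set
\[
\{(\la,\eta):\eta\ge0,\ \psi(\la,\eta)\le1\}
=\{(\la,\eta):\eta\ge\eta_\la\}.
\]
Thus $\la\mapsto\eta_\la$ is a finite convex function on $\R$, and hence
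continuous.
\end{proof}

Let $p_\la,q_\la$ denote the numbers \eqref{pq} for $\eta=\eta_\la$.

\begin{lemma}\label{const}
If $0<c<C<\infty$, then $\inf_{|\la|\le C}p_\la>0$ and
$\sup_{c\le|\la|\le C}q_\la<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{root} there are $a,b\in(0,\infty)$ such that
$\eta_\la\le b$ for $|\la|\le C$ and $\eta_\la\ge2a$ for
$c\le|\la|\le C$. In these two ranges, respectively,
\begin{gather*}
p_\la\ge\E\bigl(\e^{-C|X|-b\tau};\,\tau\ge1\bigr)>0,\\
q_\la\le\bigl(\psi(2C,a)+\psi(-2C,a)\bigr)\,
\sup_{s>0}\,(1+s)\e^{-as}<\infty. \qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Lemma \ref{root} provides $\eta_\la$. To get \eqref{unif}, take
logarithms in Proposition \ref{main} and apply Lemma \ref{const}.
\end{proof}

\section{Moderate deviations}

We now assume \eqref{norm} and \eqref{gauss}, and turn to Theorems
\ref{Th3} and \ref{Th1}. Condition \eqref{gauss} enters only through the
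following lemma, where $y^+=\max(y,0)$.

\begin{lemma}\label{major}
For each $a>0$ there is a random variable $V_a\ge1$ such that
$\E\bigl((1+\tau+X^2)V_a\bigr)<\infty$ and
\[
\exp(\la X-a\la^2\tau)\le V_a\quad\text{whenever }a\la^2\le1.
\]
\end{lemma}

\begin{proof}
Let $\de=\eps/2$ and $Z=\de X^2-\tau$. From
$\la X\le\frac1{4a\de}+a\de\la^2X^2$ we get
\[
\la X-a\la^2\tau\le\frac1{4a\de}+a\la^2Z\le\frac1{4a\de}+Z^+,
\]
so we take $V_a=\exp\bigl(\frac1{4a\de}+Z^+\bigr)$. If $Z\le0$, then
$1+\tau+X^2\le1+\tau+\tau/\de$. If $Z>0$, then
$1+\tau+X^2\le1+(\de+1)X^2\le(1+1/\de)\,\e^{\de X^2}$. In both cases
\[
(1+\tau+X^2)\,\e^{Z^+}\le(1+1/\de)\bigl(1+\tau+\e^{\eps X^2-\tau}\bigr),
\]
and the right-hand side is integrable.
\end{proof}

Taking $a=\eta/\la^2$ we see that $\psi(\la,\eta)<\infty$ for $\la\ne0$
and $0<\eta\le1$. This implies \eqref{weak}, so the results of the
previous section apply.

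\begin{lemma}\label{parab}
$\eta_\la/\la^2\to\frac12$ as $\la\to0$.
\end{lemma}

\begin{proof}
Fix $a>0$, let $0<a\la^2\le1$, and put $u=\la X-a\la^2\tau$. We claim
that
\[
-a\tau\le\frac{\e^u-1-\la X}{\la^2}\le\frac12X^2V_a.
\]
The left inequality is $\e^u\ge1+u$. For the right one, note that
$w=\min(\la X,u^+)$ satisfies $u\le w\le\la X$, $|w|\le|\la X|$ and
$\e^{w^+}\le V_a$. By Taylor's formula,
\[
\e^u\le\e^w\le1+w+\tfrac12w^2\e^{w^+}\le1+\la X+\tfrac12\la^2X^2V_a.
\]

As $\la\to0$, the fraction in the claim tends to $\frac12X^2-a\tau$
pointwise. Dominated convergence and \eqref{norm} give
\[
\frac{\psi(\la,a\la^2)-1}{\la^2}\to\frac12-a.
\]
Since $\psi(\la,\cdot)$ is decreasing, for all small $\la\ne0$ we have
$\eta_\la<a\la^2$ if $a>\frac12$, and $\eta_\la>a\la^2$ if $a<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
In view of Lemma \ref{parab}, Proposition \ref{main} and Lemma
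\ref{const}, it remains to bound $q_\la$ near $\la=0$. For small $\la$ we
have $\eta_\la\ge\frac14\la^2=\frac1{16}(2\la)^2$. Lemma \ref{major},
applied to $2\la$, then gives
$q_\la\le\E\bigl((1+\tau)V_{1/16}\bigr)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $x\to\infty$, $x/\sqrt t\to0$, and put $Y=S(t)/(x\sqrt t)$. For each
fixed $\theta\in\R$, Theorem \ref{Th3} with $\la=\theta x/\sqrt t$ gives
\begin{equation}\label{mgf}
\E\e^{\theta x^2Y}=\exp\bigl(\eta_\la t+O(1)\bigr)
=\exp\bigl(\tfrac12\theta^2x^2+o(x^2)\bigr).
\end{equation}
Markov's inequality with $\theta=1$ yields
$\Pb(Y>1)\le\exp\bigl(-\frac12x^2+o(x^2)\bigr)$.

For the lower bound, fix $\de>0$ and let $\theta=1+\de$,
$A=\{|Y-\theta|<\de\}$. Using \eqref{mgf} at $\theta\pm\de$ we get
\begin{align*}
\E\bigl(\e^{\theta x^2Y};\,A^{\mathrm c}\bigr)
&\le\sum_\pm\E\exp\bigl(x^2(\theta Y\pm\de(Y-\theta)-\de^2)\bigr)\\
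&=\exp\bigl(\tfrac12(\theta^2-\de^2)x^2+o(x^2)\bigr).
\end{align*}
This is negligible compared with \eqref{mgf}, so
$\E(\e^{\theta x^2Y};\,A)=\exp\bigl(\frac12\theta^2x^2+o(x^2)\bigr)$. On
$A$ we have $1<Y<\theta+\de$, whence
\[
\Pb(Y>1)\ge\e^{-\theta(\theta+\de)x^2}\,\E\bigl(\e^{\theta x^2Y};\,A\bigr)
=\exp\bigl(-(\tfrac12\theta^2+\theta\de)x^2+o(x^2)\bigr).
\]
Letting $\de\to0$ completes the proof.
\end{proof}

\end{document}
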